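\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\RF{\mathrm{RF}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\PSL{\mathrm{PSL}}
\def\Sz{\mathrm{Sz}}
\def\Sym{\mathrm{Sym}}
\def\Alt{\mathrm{Alt}}
\def\rad{\mathrm{rad}}
\def\St{\mathrm{St}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\title{\bf Residual Finiteness Growth of $\Aut(F_3)$ and \\ Positivity in Brauer Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The residual finiteness growth of $\Aut(F_3)$ is shown to be at least
$\exp\exp(c\sqrt{\log n})$, which exceeds every quasi-polynomial function.
Rank three is the first in which this can happen. For $\Aut(F_4)$ the bound
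improves to $\exp(n^c)$. The proof uses a relation among three commuting free
subgroups, positive functionals on the Brauer rings of $\SL_2(q)$ and $\Sz(q)$,
and short laws for finite groups.
\end{abstract}

\section{Introduction}\label{sec:intro}

A finitely generated group can be studied through its linear representations
or through its finite quotients. For the automorphism group of the free group
$F_r$ of rank $r\ge3$, the two approaches behave differently. This group is
residually finite, but Formanek and Procesi \cite{FP} proved that it has no
faithful linear representation. We shall show that the obstruction to linearity
also has a strong effect on the finite quotients.

The effect is measured by the residual finiteness growth of Bou-Rabee \cite{B},
that is, the order of the quotients needed to detect the nontrivial elements of
length at most $n$. Bou-Rabee and McReynolds \cite{BM1} proved that it is
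polynomially bounded for finitely generated linear groups. This leads to two
problems:
\begin{itemize}
\item For which $r$ does $\Aut(F_r)$ have polynomial residual finiteness growth?
\item How fast is the growth when it is not polynomial?
\end{itemize}

The closest earlier work is \cite{BM2}. There a polynomial bound is shown to
imply linearity, for a large class of groups, provided that the finite target
groups are required to be simple or to be full general linear groups. For
unrestricted quotients of $\Aut(F_r)$, the published lower bounds known to us are
polynomial, such as the bound $n^{3/2-o(1)}$ inherited from free groups
\cite{BT}. In the other direction, Der\'e, Ferov and Pengitore
\cite[\S4.7]{DFP} gave an upper bound for $\Out(F_r)$ and asked for a better one.
The smallest nonabelian quotient of $\Aut(F_r)$ is determined in \cite{BKP}, and
a new proof of the theorem of Formanek and Procesi is given in \cite{AG}.

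In this article we answer the first problem and give explicit lower bounds for
the second (see Theorem \ref{thm:main}). Our concern is with ranks three and four,
since a lower bound in one rank passes to all higher ranks.

The results are stated in Section \ref{sec:result} and proved as follows. First,
a characteristic quotient of $F_r$ is shown to produce modules of small dimension
that satisfy a balancing identity (Section \ref{sec:balanced}). Secondly, this
identity is used to bound the number of simple factors that can be permuted
transitively (Section \ref{sec:normal}). Thirdly, a positivity argument shows
that it excludes groups of Lie type over large fields (Section \ref{sec:brauer});
this is the central step. Fourthly, these facts are combined to describe the
image of a free factor of rank two (Section \ref{sec:sections}). A short law for
that image is then the required element (Section \ref{sec:laws}).

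\section{Main Result}\label{sec:result}

Let $\Gamma$ be a residually finite group with a fixed finite generating set.
For $\gamma\ne1$ let $\mathrm{D}(\gamma)$ be the least order of a finite quotient
of $\Gamma$ in which $\gamma$ survives, and put
\[
\RF_\Gamma(n)=\max\{\,\mathrm{D}(\gamma):\gamma\neq1,\ |\gamma|\le n\,\}.
\]
If $\Gamma'$ is a finitely generated subgroup of $\Gamma$, then
$\RF_{\Gamma'}(n)\le\RF_\Gamma(an)$ for some constant $a$. Logarithms are to base
$2$ unless a base is indicated. The letters $c$ and $C$ denote positive absolute
constants, which may change from one occurrence to the next.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$ we have
\[
\RF_{\Aut(F_3)}(n)\ge\exp\exp\bigl(c\sqrt{\log n}\,\bigr),
\qquad
\RF_{\Aut(F_4)}(n)\ge\exp(n^c).
\]
\end{theorem}

The elements that witness these bounds are inner automorphisms. Let
$y_1,\dots,y_r$ be a basis of $F_r$, so that $F_2\subset F_3\subset F_4$.

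\begin{theorem}\label{thm:char}
For all sufficiently large $N$ the following hold.
\begin{enumerate}
\item Some nontrivial element of $F_2$ of length at most $\exp(C(\log\log N)^2)$
lies in every characteristic subgroup of $F_3$ of index at most $N$.
\item Some nontrivial element of $F_2$ of length at most $(\log N)^C$ lies in
every characteristic subgroup of $F_4$ of index at most $N$.
\end{enumerate}
\end{theorem}

\begin{remark}
The group $\Aut(F_r)$ embeds in $\Aut(F_{r+1})$ and in $\Out(F_{r+1})$. Hence the
first bound of Theorem \ref{thm:main} holds for $\Out(F_4)$ and the second for
$\Out(F_5)$. On the other hand $\Aut(F_2)$ is linear \cite{DFG,Kr}. Thus
$\Aut(F_r)$ has polynomial residual finiteness growth for $r\le2$, while for
$r\ge3$ the growth exceeds $\exp((\log n)^a)$ for every $a$.
\end{remark}

\begin{remark}
We do not determine the exact growth. The upper bound that we can prove is doubly
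exponential (Proposition \ref{prop:upper}). Nor do we obtain $\exp(n^c)$ in rank
three; the loss comes from the square in Proposition \ref{prop:brauer}. The lower
bounds depend on the classification of finite simple groups.
\end{remark}

\section{Characteristic Quotients and Balanced Modules}\label{sec:balanced}

All modules are finite-dimensional over algebraically closed fields. A
\emph{section} of a group is a quotient of a subgroup. For a finite group $X$ let
$\rad X$ be its solvable radical. The socle of $X/\rad X$ is a direct product of
nonabelian simple groups, which we call the \emph{socle factors} of $X$. The
kernel of the action of $X$ on this socle is $\rad X$.

Let $e(T)$ be the least degree of a nontrivial representation, in any
characteristic, of a nonabelian finite simple group $T$. With finitely many
exceptions $T$ is alternating or of Lie type. We use the following standard facts
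(see \cite[Chapters 4 and 5]{KL}).
\begin{itemize}
\item[(S1)] Both $|\Out(T)|$ and $e(T)$ are at most $C\log|T|$. Moreover
$e(\Alt(k))\le k$, and $e(T)\le C\ell^2$ if $T$ is of Lie type of rank $\ell$.
\item[(S2)] If $T$ is of Lie type of rank $\ell$ over $\F_q$, its elements have
order at most $q^{C\ell}$. Unless $q^\ell\le C$, it has a simple section
$\PSL_2(q')$ or $\Sz(q')$ with $q^\ell\le(q')^C$.
\item[(S3)] Let $S$ be $\PSL_2(q)$ or $\Sz(q)$ with $q>11$. Its proper subgroups
have index at least $q$. Its universal central extension is $\SL_2(q)$ or
$\Sz(q)$, respectively. Outside the defining characteristic, its nontrivial
projective representations have degree at least $(q-1)/2$.
\end{itemize}
In (S2) the bound on orders comes from a projective representation of degree at
most $C\ell$ over a field of order at most $q^3$. In bounded rank the section
comes from a subgroup of rank one. In large rank it comes from a Levi subgroup of
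type $A_{m-1}$ with $m\ge c\ell$ and the inclusion
$\SL_2(q^{\lfloor m/2\rfloor})\subset\SL_m(q)$.

Now let $r\ge3$ and put $z=y_r$. For $u\in F_r$ let $A_u$ be the inner
automorphism $v\mapsto uvu^{-1}$. For $g\in F_{r-1}$ let $R_g$ and $L_g$ be the
automorphisms that fix $F_{r-1}$ pointwise and satisfy
\[
R_g(z)=zg,\qquad L_g(z)=g^{-1}z.
\]
Then $R$, $A$, $L$ are homomorphisms from $F_{r-1}$ to $\Aut(F_r)$ with pairwise
commuting images. The automorphism $\phi=R_gL_h$ sends $z$ to $h^{-1}zg$, so that
$\phi A_z\phi^{-1}=A_h^{-1}A_zA_g$. This can be rewritten as
\begin{equation}\label{eqn:relation}
A_z^{-1}\,(R_gA_hL_h)\,A_z=R_gA_gL_h\qquad(g,h\in F_{r-1}).
\end{equation}
The case $h=1$ is the relation exploited in \cite{FP}. A related pair of
conjugacies, among commuting elements, occurs in Gersten's argument \cite{Ge}. We
shall need both variables in (\ref{eqn:relation}).

Let $X$ be a finite group. We call an $X^3$-module \emph{balanced} if its
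pull-backs to $X^2$ under $(g,h)\mapsto(g,g,h)$ and $(g,h)\mapsto(g,h,h)$ have
the same composition factors. The composition factors of an $X^3$-module are
outer tensor products $U_\nu\otimes V_\nu\otimes W_\nu$ of simple $X$-modules.
If $K(X)$ is the Grothendieck ring of $X$-modules, the condition reads
\begin{equation}\label{eqn:balanced}
\sum_\nu (U_\nu V_\nu)\otimes W_\nu=\sum_\nu U_\nu\otimes(V_\nu W_\nu)
\qquad\text{in }K(X)\otimes K(X).
\end{equation}
A balanced module remains balanced when $X$ is replaced by a subgroup.

From now on $N$ is large and $D=C(\log N)^3$, with a fixed large constant $C$.

\begin{lemma}\label{lem:modules}
Let $G$ be the quotient of $F_r$ by a characteristic subgroup of index at most
$N$, and let $X$ be the image of $F_{r-1}$ in $G$. To each isomorphism type $T$
of socle factors of $G$ one can attach a balanced $X^3$-module $M_T$ of dimension
at most $D$, with the following properties.
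\begin{enumerate}
\item If $Y\subset X$ is a nontrivial perfect subgroup, then for some $T$ the
action of $1\times Y\times1$ on $M_T$ is not unipotent.
\item If $Y\subset X$ has no proper subgroup of index at most $D$, then the
composition factors of $M_T$ under $Y^3$ have dimension at most $e(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $G$ has $m$ socle factors isomorphic to $T$. The action on their
product gives a homomorphism $\Aut(G)\to\Aut(T)\wr\Sym(m)$. Induce a nontrivial
$T$-module of dimension $e(T)$ to $\Aut(T)$, and let $M_T$ be the sum of $m$
copies of the result, with the natural action of the wreath product. This action
is faithful, and $\dim M_T=m\,|\Out(T)|\,e(T)\le D$ by (S1). The automorphisms of
$G$ induced by $R_g$, $A_g$, $L_g$ depend only on the image of $g$ in $X$. Thus
$X^3$ acts on $M_T$ through $(R,A,L)$, and $M_T$ is balanced by
(\ref{eqn:relation}).

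A perfect group that acts unipotently acts trivially. If this happens to
$1\times Y\times1$ for every $T$, then $Y\subset\rad G$, so $Y=1$. This proves (1).

In (2), the inequalities $m\le D$ and $|\Out(T)|\le D$ force the image of $Y^3$
to lie in $T^m$. As a $T^m$-module, $M_T$ is a direct sum of modules of dimension
$e(T)$.
\end{proof}

\section{Normal Subgroups of Linear Groups}\label{sec:normal}

A simple module is \emph{primitive} if it is not induced from a proper subgroup.
By Clifford's theorem its restriction to a normal subgroup is then a sum of
isomorphic simple modules. The next lemma is classical (compare \cite{FT}).

\begin{lemma}\label{lem:primitive}
Let $H\subset\GL_d$ be a finite primitive group, $Z$ its subgroup of scalars, and
$B/Z$ an abelian normal subgroup of $H/Z$. Then the center of $B$ is $Z$, and
$|B/Z|\le d^2$. A perfect subgroup of $H$ that centralizes $B/Z$ centralizes $B$.
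\end{lemma}

\begin{proof}
The center of $B$ is abelian and normal in $H$, so it is scalar. Each $b\in B$ is
an eigenvector for the conjugation action of $B$ on matrices, with character
$x\mapsto[x,b]$. Distinct cosets of $Z$ give distinct characters. Coset
representatives are therefore linearly independent, and $|B/Z|\le d^2$. If $Y$
centralizes $B/Z$, then $y\mapsto[y,b]$ is a homomorphism $Y\to Z$, which is
trivial when $Y$ is perfect.
\end{proof}

We call normal subgroups $Y_1,\dots,Y_m$ of a finite group $Y$ \emph{independent}
if they are perfect and $[Y_i,Y_j]$ is solvable for $i\ne j$. Their images in a
quotient are again independent. A nontrivial $Y_j$ is not contained in the product
of the others, since $Y_j=[Y_j,Y_j]$ would then be solvable. Hence at most
$\log|Y|$ of the $Y_i$ are nontrivial. Also, no two of them contain the same
nonsolvable subgroup.

\begin{lemma}\label{lem:few}
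If $Y_1,\dots,Y_m$ are independent in $Y$, then at most $5(\log d)^2$ of them act
nontrivially on a given simple $Y$-module $W$ of dimension $d$.
\end{lemma}

\begin{proof}
The module $W$ is induced from a primitive module $W_0$ of a subgroup $H$. Put
$d_0=\dim W_0$, so that $d=[Y:H]\,d_0$. Choose a chain
$Y=H_0\supset H_1\supset\dots\supset H_u=H$ in which each term is maximal in the
preceding one.

If $Y_i$ lies in $H_{j-1}$ but not in $H_j$, it has nontrivial image in the
primitive permutation group $P$ induced on $H_{j-1}/H_j$. Let $k$ be the degree
of $P$. If $P$ has an abelian minimal normal subgroup, it is an affine group and
$|P|\le k^{1+\log k}$. Otherwise $P$ has at most two minimal normal subgroups, and
they are nonsolvable. In either case at most $2(\log k)^2$ of the $Y_i$ are lost
at this step. Hence at most $2(\log[Y:H])^2$ of them fail to lie in $H$.

If $Y_i\subset H$ acts trivially on $W_0$, it acts trivially on $W$, because it is
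normal in $Y$. It remains to show that at most $5(\log d_0)^2$ of the $Y_i$
contained in $H$ act nontrivially on $W_0$. We may assume that $d_0\ge2$ and
replace $H$ by its image in $\GL(W_0)$.

Let $Z$ be the scalars of $H$, and let $B/Z$ be the product of the abelian minimal
normal subgroups of $H/Z$. By Lemma \ref{lem:primitive}, at most
$\log|\Aut(B/Z)|\le4(\log d_0)^2$ of the $Y_i$ act nontrivially on $B/Z$. Any
other nontrivial $Y_i$ centralizes $B$, so $Y_i\cap B\subset Z$. Its image in
$H/Z$ therefore contains a nonabelian minimal normal subgroup $T_i$, and these
$T_i$ are distinct.

Let $\widetilde T_i$ be the last term of the derived series of the preimage of
$T_i$. These groups are perfect and commute modulo $Z$, so they commute. Each is
normal in $H$, and hence spans a full matrix algebra of degree at least $2$.
Commuting matrix algebras generate their tensor product, so there are at most
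$\log d_0$ of them. This gives the required bound.
\end{proof}

\begin{proposition}\label{prop:transitive}
Let $X$ be as in Lemma \ref{lem:modules}. Suppose that nontrivial subgroups
$Y_1,\dots,Y_m$ of $X$ are independent in their product $Y$ and are permuted
transitively by a subgroup $H$ of $X$. Then $m\le10(\log D)^2$.
\end{proposition}

\begin{proof}
We may assume that $H$ contains $Y$. For a nonzero $Y$-module $U$, let
$\varepsilon(U)$ be the proportion of $\dim U$ contributed by the composition
factors on which $Y_1$ acts nontrivially. If $U$ is an $H$-module, this proportion
is the same for every $Y_i$. So Lemma \ref{lem:few} gives
$\varepsilon(U)\le5(\log D)^2/m$ for $H$-modules of dimension at most $D$.

If $Y_1$ acts nontrivially on a simple $Y$-module, the restriction of this module
to $Y_1$ has no trivial composition factor, by Clifford's theorem. The same is
then true of its tensor product with a module on which $Y_1$ acts trivially. Hence
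\[
\varepsilon(U\otimes V)\ge
\varepsilon(U)(1-\varepsilon(V))+\varepsilon(V)(1-\varepsilon(U))
=\varepsilon(U)+\varepsilon(V)(1-2\varepsilon(U)).
\]

Choose $M_T$ on which $1\times Y_1\times1$ is not unipotent, and let
$U_\nu\otimes V_\nu\otimes W_\nu$ be its composition factors under $H^3$, of
dimensions $d_\nu$. Then $\varepsilon(V_\nu)>0$ for some $\nu$. Taking dimensions
in the second factor of (\ref{eqn:balanced}), we obtain
$\sum d_\nu\varepsilon(U_\nu\otimes V_\nu)=\sum d_\nu\varepsilon(U_\nu)$.
Therefore
\[
\sum_\nu d_\nu\,\varepsilon(V_\nu)\,(1-2\varepsilon(U_\nu))\le0 .
\]
It follows that $\varepsilon(U_\nu)\ge1/2$ for some $\nu$, and so
$m\le10(\log D)^2$.
\end{proof}

\section{Positive Functionals on Brauer Rings}\label{sec:brauer}

In this section $H$ is $\SL_2(q)$ or $\Sz(q)$ with $q=p^f$, and modules are taken
in characteristic $p$. Our aim is the following estimate.

\begin{proposition}\label{prop:brauer}
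Let $M$ be a balanced $H^3$-module whose composition factors
$U_\nu\otimes V_\nu\otimes W_\nu$ have dimension at most $e$, where $e\ge2$. If
some $V_\nu$ is nontrivial, then $\log q\le C(\log e)^2$.
\end{proposition}

For a complex simple Lie group, (\ref{eqn:balanced}) would be contradicted by the
Dynkin index. In characteristic $p$ a Frobenius twist rescales that index, and
for a finite group the twists close up into a cycle. We shall construct a
substitute that works for modules of small dimension.

We first recall the ring $K=K(H)$ from Steinberg's tensor product theorem
\cite{St} (see also \cite{CF} for Suzuki groups). It is generated by the classes
$x_i$, $i\in\Z/f\Z$, of the twists of the natural module.
\begin{itemize}
\item Let $H=\SL_2(q)$. Define polynomials $\chi_n$ and $\tau$ by
\[
\chi_n(\zeta+\zeta^{-1})=\frac{\zeta^{n+1}-\zeta^{-n-1}}{\zeta-\zeta^{-1}},
\qquad
\tau(\zeta+\zeta^{-1})=\zeta^p+\zeta^{-p}.
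\]
The simple modules are the products $\prod_i\chi_{n_i}(x_i)$ with \emph{digits}
$0\le n_i\le p-1$, and the polynomials $\rho_i=\tau(x_i)-x_{i+1}$ vanish in $K$.
Put $\St_i=\chi_{p-1}(x_i)$. Differentiation gives
\begin{equation}\label{eqn:derivative}
\tau'=p\,\chi_{p-1},\qquad
\chi_n'=\sum_{0\le j<n/2}(n-2j)\,\chi_{n-1-2j}.
\end{equation}
\item Let $H=\Sz(q)$, so that $p=2$. We index the twists by the powers of the
field automorphism whose square is $\zeta\mapsto\zeta^2$. The simple modules are
$x_I=\prod_{i\in I}x_i$ for $I\subset\Z/f\Z$, of dimension $4^{|I|}$, and the
polynomials $\rho_i=x_i^2-2x_{i+1}-x_{i+2}-4$ vanish in $K$.
\end{itemize}
In both cases each $U\in K$ is represented by a unique \emph{reduced} polynomial
$\widetilde U$, that is, one of degree less than $p$ in every variable.

Define the \emph{size} of a monomial $\prod x_i^{n_i}$ to be
$\sum_i\lceil n_i/(p-1)\rceil$. Size is subadditive under multiplication. If $U$
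is simple, the monomials of $\widetilde U$ have size at most $\log\dim U$ and
total degree at most $(p-1)\log_p\dim U$. The latter bound follows from the
inequality $n\le(p-1)\log_p(n+1)$ for $0\le n\le p-1$.

We call a polynomial \emph{sparse} if its monomials have size at most $\log e$
and total degree at most $(p-1)\log_pe$. A simple module $U$ is called sparse if
$\widetilde U$ is. A polynomial is brought to reduced form by repeatedly replacing
a factor $x_i^p$ by $x_i^p-\rho_i$. This operation lowers the degree and does not
increase the size. So a sparse polynomial represents an integral combination of
sparse simple modules.

\begin{lemma}\label{lem:functional}
Put $s=\lfloor\log e\rfloor$ and $s'=\lfloor\log_pe\rfloor$. Assume that
$f\ge(s+1)(s'+3)$ if $H=\SL_2(q)$, and that $f>(s+2)(2s+2)$ if $H=\Sz(q)$. Then
there are additive maps $\lambda_j:K\to\mathbb{Q}$, $j\in\Z/f\Z$, which are
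positive on all simple modules and satisfy
\begin{equation}\label{eqn:functional}
\sum_j\lambda_j\Bigl(V\,\frac{\partial\rho_i}{\partial x_j}\Bigr)=0
\end{equation}
for every $i$ and every sparse simple module $V$.
\end{lemma}

\begin{proof}
First let $H=\SL_2(q)$. By (\ref{eqn:derivative}), condition
(\ref{eqn:functional}) says that
\[
\lambda_i(V)=p\,\lambda_{i-1}(\St_{i-1}V)
\]
for all $i$ and all sparse simple $V$. We put $\lambda_i(V)=1$ for the simple
modules that are not sparse, and use this equation as a recursive definition for
the others. Its coefficients are positive, so we need only show that the
recursion terminates.

Start from a pair $(i,V)$ with $V$ sparse. Mark the index $i$ and the indices of
the nonzero digits of $V$. At most $s+1$ indices are marked, so there are $s'+2$
consecutive unmarked ones. We number them $b,b+1,\dots,b+s'+1$, with
$b+s'+1<i<b+f$. Any simple module reached after $i-b-1$ steps is a composition
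factor of
\[
V\,\St_{b+1}\cdots\St_{i-1}=\St_{b+1}\cdots\St_{b+s'+1}\cdot P,
\]
where $P$ is a polynomial in $x_{b+s'+2},\dots,x_{b+f-1}$ of degree at most $2p-2$
in each variable.

Reduce $P$ in these variables in increasing order. At each stage the degree in the
current variable is at most $2p-1$, so the degree in the next variable rises by at
most one. The process ends with degree at most one in $x_{b+f}=x_b$, and never
involves $x_{b+1},\dots,x_{b+s'+1}$. Thus every composition factor has at least
$s'+1$ digits equal to $p-1$. It is not sparse, and the recursion terminates.

Next let $H=\Sz(q)$. Here $x_I$ is sparse precisely when $|I|\le s$, and
(\ref{eqn:functional}) says that
\begin{equation}\label{eqn:suzuki}
2\lambda_i(x_ix_I)=2\lambda_{i+1}(x_I)+\lambda_{i+2}(x_I).
\end{equation}
Put $g=2s+2$. Let $h(k,I)$ be the least integer $h\ge0$ such that $I$ contains
none of $k-h-g,\dots,k-h-1$, and put $h(k,I)=0$ if there is no such integer. By
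induction on $|I|$ define the positive numbers
\begin{equation}\label{eqn:def}
\lambda_k(x_I)=
\begin{cases}
2^{h(k,I)}\,4^{|I|} & (k\notin I),\\[1mm]
\lambda_{k+1}(x_{I-\{k\}})+\frac12\lambda_{k+2}(x_{I-\{k\}}) & (k\in I).
\end{cases}
\end{equation}
Then (\ref{eqn:suzuki}) holds by definition when $i\notin I$.

Suppose that $i\in I$ and $|I|\le s$, and put $h=h(i,I)$. Among $s+1$ disjoint
intervals one misses $I$. Hence $h\le sg$, and $h$ depends only on the part of $I$
in $[i-(s+1)g,\,i-1]$. This interval is disjoint from $[i,i+g]$, since $f>(s+2)g$.

In the reduction of $x_ix_I$, each step lowers the degree and moves the repeated
index up by at most two. So every composition factor $x_J$ has $i\notin J$, and
$J$ agrees with $I$ outside $[i,i+g]$. Hence $\lambda_i(x_J)=2^h\dim x_J$, and the
left side of (\ref{eqn:suzuki}) is $8\cdot2^h4^{|I|}$.

Now expand the right side by (\ref{eqn:def}). Every pair $(k,J)$ that occurs
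satisfies $i<k\le i+g$ and $i\in J$, and $J$ agrees with $I$ outside $[i,i+g]$.
For these pairs we claim that
\[
\lambda_k(x_J)=2^{h+k-i}\,4^{|J|}.
\]
If $k\notin J$, this holds because the presence of $i$ in $J$ forces
$h(k,J)=(k-i)+h$. If $k\in J$, it follows from (\ref{eqn:def}) by induction on
$|J|$. So the right side of (\ref{eqn:suzuki}) is $(4+4)\cdot2^h4^{|I|}$, as
required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:brauer}]
Suppose first that $f$ satisfies the hypothesis of Lemma \ref{lem:functional}.
Write $\partial_j=\partial/\partial x_j$ and define an additive map on
$K\otimes K$ by
\[
\Phi(U\otimes W)=\sum_j\lambda_j(W\,\partial_j\widetilde U).
\]
Let $U\otimes V\otimes W$ be a composition factor of $M$. The reduction process
gives
\[
\widetilde U\,\widetilde V=\widetilde{UV}+\sum_iQ_i\rho_i ,
\]
where the monomials of $Q_i$ obey the same bounds on size and degree as those of
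$\widetilde U\,\widetilde V$. Since $\dim U\cdot\dim V\cdot\dim W\le e$, the
polynomials $\widetilde WQ_i$ are sparse.

Apply $\partial_j$ to this identity, multiply by $W$, apply $\lambda_j$, and sum
over $j$. The terms $W(\partial_jQ_i)\rho_i$ vanish in $K$. The terms
$WQ_i\,\partial_j\rho_i$ contribute zero by (\ref{eqn:functional}). What remains is
\begin{equation}\label{eqn:leibniz}
\Phi(UV\otimes W)-\Phi(U\otimes VW)
=\sum_j\lambda_j(UW\,\partial_j\widetilde V).
\end{equation}
Each $\partial_j\widetilde V$ is a nonnegative combination of simple modules. For
$\SL_2(q)$ this follows from (\ref{eqn:derivative}), and for $\Sz(q)$ it is clear.
Thus (\ref{eqn:leibniz}) is nonnegative, and it is positive when $V$ is
nontrivial. Summing over the composition factors of $M$ contradicts
(\ref{eqn:balanced}).

Suppose next that $H=\SL_2(q)$ and $p>e$. Then $\widetilde U\,\widetilde V$ is
already reduced. So (\ref{eqn:leibniz}) holds with $\lambda_j=\dim$ for all $j$,
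and we reach the same contradiction.

For $\SL_2(q)$ we conclude that $p\le e$ and $f<(s+1)(s'+3)$, whence
$\log q\le4(s+1)\log e$. For $\Sz(q)$ we conclude that
$\log q=f\le(s+2)(2s+2)$.
\end{proof}

\section{The Image of a Free Factor}\label{sec:sections}

We now return to characteristic quotients. The use of a minimal subgroup in the
proof of assertion (2) below follows Feit and Tits \cite{FT}.

\begin{proposition}\label{prop:sections}
Let $G$ and $X$ be as in Lemma \ref{lem:modules}. Assume that $2\le e\le D$ and
that $e(T)\le e$ for all socle factors $T$ of $G$.
\begin{enumerate}
\item Each orbit of $X$ on its socle factors has at most $10(\log D)^2$ elements.
If $\Alt(k)$ is a socle factor of $X$, then $k\le C(\log D)^2$.
\item If a socle factor of $X$ is of Lie type of rank $\ell$ over $\F_q$, then
\[
\ell\log q\le C\max\{\log D,\ (\log e)^2\}.
\]
\end{enumerate}
\end{proposition}

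\begin{proof}
Let $S_1,\dots,S_m$ be distinct, pairwise commuting, nonabelian simple subgroups
of $X/\rad X$, permuted transitively by some subgroup. Let $Y_i$ be the last term
of the derived series of the preimage of $S_i$ in $X$. The groups $Y_i$ satisfy
the hypotheses of Proposition \ref{prop:transitive}, so $m\le10(\log D)^2$. Apply
this first to an orbit of socle factors, and then to $\lfloor k/5\rfloor$ copies
of $\Alt(5)$ with disjoint supports in $\Alt(k)$. This proves (1).

By (S2), assertion (2) will follow if we prove that $\log q\le C(\log e)^2$
whenever $S=\PSL_2(q)$ or $\Sz(q)$ is a section of $X$ with $q>D^2$.

Choose a subgroup $Y\subset X$ that is minimal among those mapping onto $S$, and
let $J$ be the kernel of $Y\to S$. No proper subgroup of $Y$ maps onto $S$. Hence
$Y$ is perfect, and $J$ lies in its Frattini subgroup and is nilpotent. By (S3),
$Y$ has no proper subgroup of index at most $D^2$.

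It follows that every simple $Y$-module of dimension at most $D$ is primitive. We
claim that $J$ acts on such a module by scalars. Otherwise the projective image of
$Y$ has a nontrivial abelian normal subgroup $B/Z$. By Lemma \ref{lem:primitive}
it has at most $D^2$ elements, so $Y$ centralizes it. The same lemma shows that
$Y$ centralizes $B$, so that $B=Z$, a contradiction.

By Lemma \ref{lem:modules} there is a balanced $Y^3$-module whose composition
factors $U_\nu\otimes V_\nu\otimes W_\nu$ have dimension at most $e$, with some
$V_\nu$ nontrivial. By the claim, all $U_\nu$, $V_\nu$, $W_\nu$ are modules for
the perfect central extension $Y/[Y,J]$ of $S$. The direct sum of the composition
factors is therefore a balanced $H^3$-module, where $H=\SL_2(q)$ or $\Sz(q)$ is
the universal central extension. Since $e<(q-1)/2$, its characteristic is the
defining one, by (S3). Proposition \ref{prop:brauer} now gives
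$\log q\le C(\log e)^2$.
\end{proof}

The estimate in (2) involves $e$ rather than the dimension of $M_T$. This allows
us to apply it twice in rank four.

\begin{lemma}\label{lem:image}
Let $r=3$ or $4$, and let $X$ be the image of $F_2$ in the quotient $G$ of $F_r$
by a characteristic subgroup of index at most $N$. Then $X$ satisfies assertion
$(1)$ of Proposition \ref{prop:sections}. Moreover, if $S$ is a socle factor of
$X$ of Lie type, every element of $\Aut(S)$ has order at most $E_r$, where
\[
E_3=\exp(C(\log D)^2),\qquad E_4=D^C .
\]
\end{lemma}

\begin{proof}
By (S1) and (S2), the elements of $\Aut(S)$ have order at most $Dq^{C\ell}$. For
$r=3$ it is thus enough to apply Proposition \ref{prop:sections} with $e=D$.

For $r=4$ let $G'$ be the image of $F_3$ in $G$. Apply Proposition
\ref{prop:sections} to the pair $(G,G')$ with $e=D$. It bounds the degrees of the
alternating socle factors of $G'$, and the ranks of those of Lie type, by
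$C(\log D)^2$. By (S1), every socle factor $T$ of $G'$ has $e(T)\le C(\log D)^4$.

Every automorphism of $F_3$ extends to $F_4$, so the kernel of $F_3\to G'$ is
characteristic. We may therefore apply the proposition to the pair $(G',X)$, with
$e=C(\log D)^4$. It gives assertion (1), together with $\ell\log q\le C\log D$.
\end{proof}

\section{Laws and Residual Finiteness Growth}\label{sec:laws}

A \emph{law} for a group is a nontrivial element of $F_2$ that is killed by every
homomorphism to that group. As in \cite{T,BT}, we treat the solvable radical and
the socle separately. We use three known results.
\begin{itemize}
\item[(L1)] The group $\Sym(m)$ has a law of length at most $\exp(C(\log m)^5)$
\cite{KT}.
\item[(L2)] Given $E$ nontrivial elements of $F_2$ of length at most $l$, the
intersection of their normal closures contains a nontrivial element of length at
most $ClE^2$ \cite[\S3.2]{BM2}. Taking $y_1,y_1^2,\dots,y_1^E$, we get a single
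law of length at most $CE^3$ for all groups whose elements have order at most $E$.
\item[(L3)] A solvable group of order at most $N$ has derived length at most
$C\log\log N$ \cite{Gl}.
\end{itemize}

Laws can be composed. Let $X_1$ be normal in $X$, let $u$ be a law for $X/X_1$,
and let $v$ be a law for $X_1$. At least one of $y_1uy_1^{-1}$ and $y_2uy_2^{-1}$
does not commute with $u$; call it $u'$. Then $u$ and $u'$ freely generate a free
group, and $v(u,u')$ is a law for $X$ of length at most $3|u||v|$. Starting from
the commutator and using (L3), we obtain a single law of length at most
$(\log N)^C$ for all solvable groups of order at most $N$.

\begin{proof}[Proof of Theorem \ref{thm:char}]
Let $X$ be as in Lemma \ref{lem:image}, and consider an orbit of $m$ socle factors
isomorphic to $S$. We attach to it an action of $X$ on at most $C(\log D)^4$
points.
\begin{itemize}
\item If $S$ is of Lie type, we take the action on the $m$ factors.
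\item Otherwise, if $S=\Alt(k)$ with $k\ge7$, we take the action through
$\Aut(S^m)=\Sym(k)\wr\Sym(m)$ on $mk$ points.
\item For the finitely many remaining $S$, we take the conjugation action on the
union of the $m$ factors.
\end{itemize}

Let $X_1$ be the common kernel of these actions. Then $\rad X\subset X_1$. By (L1)
the quotient $X/X_1$ has a law of length at most $\exp(C(\log\log D)^5)\le D$. The
quotient $X_1/\rad X$ embeds in a product of groups $\Aut(S)$, where $S$ runs over
the socle factors of Lie type. By Lemma \ref{lem:image} and (L2), it has a law of
length at most $CE_r^3$. Finally, $\rad X$ has a law of length at most
$(\log N)^C$.

These three laws depend only on $N$ and $r$. Their composition is a nontrivial
word $w\in F_2$ of length at most $(\log N)^CE_r^3$ which is a law for every such
$X$. In particular $w$ lies in every characteristic subgroup of $F_r$ of index at
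most $N$. Since $D=C(\log N)^3$, its length is as asserted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w$ be the word just constructed. The inner automorphism $A_w$ is nontrivial,
and its length in $\Aut(F_r)$ is at most a constant multiple of $|w|$. Let $\pi$
be a homomorphism from $\Aut(F_r)$ to a group of order at most $N$. The kernel of
$u\mapsto\pi(A_u)$ is a characteristic subgroup of $F_r$ of index at most $N$, so
$\pi(A_w)=1$. Hence $\mathrm{D}(A_w)>N$. Given a large $n$, take
$N=\lceil\exp\exp(c\sqrt{\log n})\rceil$ for $r=3$ and $N=\lceil\exp(n^c)\rceil$
for $r=4$. If $c$ is small enough, then $|A_w|\le n$.
\end{proof}

For comparison we record an upper bound of the kind requested in \cite{DFP}. It is
elementary and may be known to experts. We use the theorem of Horowitz \cite{H}
that $\Out(F_r)$ acts faithfully on the ring of $\SL_2$-trace functions when
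$r\ge3$, and the classical fact that this ring is generated by the traces of
finitely many words.

\begin{proposition}\label{prop:upper}
For each $r\ge3$ there is a constant $a$ such that the residual finiteness growth
of $\Out(F_r)$ and of $\Aut(F_r)$ is at most $\exp\exp(an)$.
\end{proposition}

\begin{proof}
Since $\Aut(F_r)$ embeds in $\Out(F_{r+1})$, it suffices to treat outer
automorphisms. Let $\phi\ne1$ have length at most $n$. For some word $u$ in a
fixed finite set, the function $\mathrm{tr}\,\phi(u)-\mathrm{tr}\,u$ on $\SL_2^r$
is nonzero. Both words have length at most $l=\exp(O(n))$.

Substitute for each generator a product of three elementary matrices, alternately
upper and lower triangular. Such products are Zariski dense in $\SL_2$. We obtain
a nonzero integral polynomial in $3r$ variables, of degree at most $3l$, whose
coefficients are at most $C^l$ in absolute value. By Chebyshev's estimate it stays
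nonzero modulo some prime $p$ with $3l<p\le Cl$, and so it does not vanish
identically on $\F_p^{3r}$.

Thus $\phi$ acts nontrivially on the set of conjugacy classes of homomorphisms
$F_r\to\SL_2(\F_p)$. This set has at most $p^{3r}$ elements, so
$\mathrm{D}(\phi)\le(p^{3r})!\le\exp\exp(O(n))$.
\end{proof}

The lower bound in rank three has been drawn from the single relation
(\ref{eqn:relation}), and only from what that relation says about composition
factors. It remains open whether the extensions between these factors, or further
relations in $\Aut(F_3)$, can raise the bound to $\exp(n^c)$.

\begin{thebibliography}{99}
\bibitem{AG} N.~Avni and T.~Gelander, {\it Cosets with constant characteristic
polynomial}, arXiv:2609.27204.
\bibitem{BKP} B.~Baumeister, D.~Kielak and E.~Pierro, {\it On the smallest
non-abelian quotient of $\Aut(F_n)$}, Proc. London Math. Soc. {\bf 118} (2019).
\bibitem{B} K.~Bou-Rabee, {\it Quantifying residual finiteness}, J. Algebra
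{\bf 323} (2010).
\bibitem{BM1} K.~Bou-Rabee and D.~B.~McReynolds, {\it Extremal behavior of
divisibility functions}, Geom. Dedicata {\bf 175} (2015), arXiv:1211.4727.
\bibitem{BM2} K.~Bou-Rabee and D.~B.~McReynolds, {\it Characterizing linear groups
in terms of growth properties}, Michigan Math. J. {\bf 65} (2016), arXiv:1403.0983.
\bibitem{BT} H.~Bradford and A.~Thom, {\it Short laws for finite groups and
residual finiteness growth}, Trans. Amer. Math. Soc. {\bf 371} (2019).
\bibitem{CF} L.~Chastkofsky and W.~Feit, {\it On the projective characters in
characteristic $2$ of the groups $\mathrm{Suz}(2^m)$ and $\mathrm{Sp}_4(2^n)$},
Publ. Math. IH\'ES {\bf 51} (1980).
\bibitem{DFP} J.~Der\'e, M.~Ferov and M.~Pengitore, {\it Survey on effective
separability}, arXiv:2201.13327.
\bibitem{DFG} J.~L.~Dyer, E.~Formanek and E.~K.~Grossman, {\it On the linearity of
automorphism groups of free groups}, Arch. Math. {\bf 38} (1982).
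\bibitem{FT} W.~Feit and J.~Tits, {\it Projective representations of minimum
degree of group extensions}, Canad. J. Math. {\bf 30} (1978).
\bibitem{FP} E.~Formanek and C.~Procesi, {\it The automorphism group of a free
group is not linear}, J. Algebra {\bf 149} (1992).
\bibitem{Ge} S.~M.~Gersten, {\it The automorphism group of a free group is not a
$\mathrm{CAT}(0)$ group}, Proc. Amer. Math. Soc. {\bf 121} (1994).
\bibitem{Gl} S.~P.~Glasby, {\it The composition and derived lengths of a soluble
group}, J. Algebra {\bf 120} (1989).
\bibitem{H} R.~D.~Horowitz, {\it Induced automorphisms on Fricke characters of
free groups}, Trans. Amer. Math. Soc. {\bf 208} (1975).
\bibitem{KL} P.~Kleidman and M.~Liebeck, {\it The subgroup structure of the finite
classical groups}, Cambridge University Press, 1990.
\bibitem{KT} G.~Kozma and A.~Thom, {\it Divisibility and laws in finite simple
groups}, Math. Ann. {\bf 364} (2016).
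\bibitem{Kr} D.~Krammer, {\it The braid group $B_4$ is linear}, Invent. Math.
{\bf 142} (2000).
\bibitem{St} R.~Steinberg, {\it Representations of algebraic groups}, Nagoya
Math. J. {\bf 22} (1963).
\bibitem{T} A.~Thom, {\it About the length of laws for finite groups}, Israel J.
Math. {\bf 219} (2017).
\end{thebibliography}
\end{document}
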